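\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{definition}{\bf Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}

\title{An elementary proof of nonradial bifurcation\\ for the H\'enon equation close to the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent This note concerns the problem
\begin{equation*}
\begin{cases}
-\Delta u = |x|^{\al} u^{\frac{N+2+2\al}{N-2}-\ve},\quad u>0 & \text{in } B_1, \\
u=0 & \text{on } \partial B_1,
\end{cases}
\end{equation*}
in the unit ball of $\R^N$, $N\geqslant 3$. Figueroa and Neves showed by a blow-up analysis that, for small $\ve>0$, nonradial solutions branch off the radial one at a value of $\al$ near any prescribed even positive integer. We give a short proof that needs no asymptotic analysis. It works for every $0<\ve<\frac{4}{N-2}$ and places the bifurcation point to the right of the even integer, at distance less than $\frac{N-2}{2}\ve$.
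\end{abstract}

\emph{Keywords}: H\'enon equation, Symmetry breaking, Morse index, Pohozaev function
\\[0.1cm]

\emph{2020 AMS Subject Classification}: 35B32, 35J25, 35J61

\section{Introduction}

Let $B_1$ be the unit ball of $\R^N$, $N\geqslant 3$. The H\'enon problem is
\begin{equation}\label{henon}
\begin{cases}
-\Delta u = |x|^{\al} u^p & \text{in } B_1, \\
u > 0 & \text{in } B_1, \\
u=0 & \text{on } \partial B_1,
\end{cases}
\end{equation}
where $\al>0$ and $1<p<p_\al:=\frac{N+2+2\al}{N-2}$.

The equation goes back to a model of stellar systems \cite{H}. Ni \cite{Ni} found a radial solution throughout this range, and the Pohozaev identity rules out solutions for $p\geqslant p_\al$. Nonradial solutions were obtained variationally by Smets, Su and Willem \cite{SSW} below the Sobolev exponent and by Serra \cite{S} at that exponent. For larger $p$ see Badiale and Serra \cite{BS}, Cowan and Moameni \cite{CM} and Du \cite{D}.

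Bifurcation from the radial solution is a second source of nonradial solutions. The parameter is $p$ in \cite{AG1,A}, and it is $\al$ in \cite{KW}. For the equation in $\R^N$ with $p=p_\al$, Gladiali, Grossi and Neves \cite{GGN} discovered that bifurcation takes place at the even values of $\al$. Figueroa and Neves \cite{FN} proved the counterpart of this fact for
\begin{equation}\label{eq1}
\begin{cases}
-\Delta u = |x|^{\al} u^{p_\al-\ve} & \text{in } B_1, \\
u > 0 & \text{in } B_1, \\
u=0 & \text{on } \partial B_1,
\end{cases}
\end{equation}
with $\ve>0$ small. Our purpose is to give a simpler proof of their theorem.

We write $u_{\ve,\al}$ for the radial solution of \eqref{eq1} (see Proposition \ref{prop1}). We fix $\gamma\in(0,1)$ and denote by $C^{1,\gamma}_0(\overline B_1)$ the space of functions in $C^{1,\gamma}(\overline B_1)$ that vanish on $\partial B_1$.

\begin{definition}
A \emph{continuum of nonradial solutions bifurcates from} $(\bar\al,u_{\ve,\bar\al})$ if there is a connected set $\mathcal C\subset(0,\infty)\times C^{1,\gamma}_0(\overline B_1)$ such that $v$ is a nonradial solution of \eqref{eq1} for every $(\al,v)\in\mathcal C$, and the closure of $\mathcal C$ is compact and contains $(\bar\al,u_{\ve,\bar\al})$.
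\end{definition}

\begin{theorem}\label{t1}
Let $\al_k=2(k-1)$, $k\geqslant2$, be an even positive integer, and let $0<\ve<\frac4{N-2}$. Then a continuum of nonradial solutions of \eqref{eq1} bifurcates from $(\al_k^\ve,u_{\ve,\al_k^\ve})$ for some $\al_k^\ve$ with
\[
\al_k<\al_k^\ve<\al_k+\frac{N-2}{2}\,\ve .
\]
In particular $\al_k^\ve\to\al_k$ as $\ve\to0$. Given $\rho>0$, we have $|\al_k^\ve-\al_k|<\rho$ whenever $\ve<\ve_0:=\min\{4,2\rho\}/(N-2)$.
\end{theorem}

This contains Theorem 1 of \cite{FN}, with an explicit $\ve_0$ that does not depend on $k$.

As in \cite{FN}, bifurcation is deduced from a jump of the Morse index among $O(N-1)$-invariant functions. The difference lies in how the jump is found. The proof in \cite{FN} rescales the radial solution and shows that it converges to an entire solution, using the asymptotics of Atkinson and Peletier \cite{AP} uniformly in $\al$. It then passes to the limit in a singular eigenvalue problem, and relies on the limit spectrum from \cite{GGN} and on analyticity of an eigenvalue in $\al$. The later computation of the Morse index near $p_\al$ by Amadori and Gladiali \cite{AG2} also rests on blow-up. Here $\ve$ is fixed throughout. We compare the eigenfunctions in the spherical harmonic of degree $\ell$ with the three functions
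\[
r^{-\al/2}u',\qquad ru'+\frac{2+\al}{p-1}\,u,\qquad r^\ell u^{\frac{p+1}2},
\]
and the only estimate needed is that the Pohozaev function of $u$ is positive.

These functions are not new. The first is, up to a constant, the derivative of $u$ in the variable $r^{(2+\al)/2}$ of \cite{GGN}, and the second is the usual generator of the scaling. The upper bounds on the Morse index that they give are, in substance, those of Amadori and Gladiali \cite{AG3}. The third is taken from Du \cite[Lemma 3.1]{D}. With a different Pohozaev-type function, Du showed that it gives a negative direction when $(p-1)(\al+N-2\ell)\geqslant4\ell$, a condition slightly more general than the one used below, and applied this with $\ell=1$ and $\ell=4$ to obtain multiplicity results. Our observation is that these upper and lower bounds \emph{coincide} outside short intervals adjacent to the even integers, so that no limit problem is needed. All of them are proved in full below. The final degree argument is that of Rabinowitz \cite{R}. Applying it to a whole interval of parameters spares us from isolating the degenerate values of $\al$.

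\begin{remark}
The solutions in Theorem \ref{t1} are $O(N-1)$-invariant. The same proof works for any subgroup $G$ of $O(N)$ whose invariant spherical harmonics of degree $k$ form a space of odd dimension. One only has to count each degree $\ell$ with the corresponding multiplicity.
\end{remark}

Section \ref{sec:rad} contains the two facts we need about the radial solution. Its Morse index is computed in Section \ref{sec:lin}, and Theorem \ref{t1} is proved in Section \ref{sec:proof}.

\section{Properties of the radial solution}\label{sec:rad}

From now on $0<\ve<\frac4{N-2}$ is fixed, $\al>0$, and
\[
p=p_\al-\ve>1,\qquad \eta=\frac{N-2}{2}\,\ve\in(0,2),\qquad \al_\ell=2(\ell-1)\quad(\ell=0,1,2,\dots).
\]
Radial functions are regarded as functions of $r=|x|$. A radial solution $u\in C^2(\overline B_1)$ of \eqref{eq1} satisfies
\begin{equation}\label{ode}
u''+\frac{N-1}{r}u'+r^\al u^p=0,\qquad u'(0)=u(1)=0.
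\end{equation}
Multiplying by $r^{N-1}$ and integrating gives
\begin{equation}\label{int}
-u'(r)=r^{1+\al}\int_0^1t^{N-1+\al}u(rt)^p\,dt>0\qquad\text{for }0<r\leqslant1.
\end{equation}
The following result is classical.

\begin{proposition}\label{prop1}
Problem \eqref{eq1} has exactly one radial solution $u=u_{\ve,\al}$.
\end{proposition}

\begin{proof}
By Ni's theorem \cite{Ni}, problem \eqref{henon} has a classical radial solution whenever $1<p<p_\al$. Let $u,\tilde u$ be two of them, with $u(0)\leqslant\tilde u(0)$. Choose $\la\in(0,1]$ so that $\la^{\frac{2+\al}{p-1}}\tilde u(\la r)$ equals $u(r)$ at $r=0$. Both functions satisfy \eqref{int}, so they agree on $[0,1]$ by Gronwall's inequality. At $r=1$ this gives $\tilde u(\la)=0$. Hence $\la=1$ and $u=\tilde u$.
\end{proof}

The Pohozaev function of $u$ is
\[
P(r)=r^Nu'^2+(N-2)r^{N-1}uu'+\frac{2}{p+1}\,r^{N+\al}u^{p+1}.
\]

\begin{lemma}\label{lem1}
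On $(0,1)$ the function $P$ is positive and $-ru'/u$ is strictly increasing.
\end{lemma}

\begin{proof}
We have $P(0)=0$, and by \eqref{ode} and $p<p_\al$,
\[
P'=\Big(\frac{2(N+\al)}{p+1}-(N-2)\Big)r^{N-1+\al}u^{p+1}>0.
\]
Hence $P>0$. Using \eqref{ode} again,
\[
r^{N-1}u^2\Big(-\frac{ru'}{u}\Big)'=r^Nu'^2+(N-2)r^{N-1}uu'+r^{N+\al}u^{p+1}>P>0.\qedhere
\]
\end{proof}

\section{The linearized problem}\label{sec:lin}

Put $V=p|x|^\al u^{p-1}$, and let $E$ be the space of functions in $H^1_0(B_1)$ that are invariant under the action of $O(N-1)$ on $x_1,\dots,x_{N-1}$. We study the eigenvalue problem
\begin{equation}\label{eig}
-\Delta\phi=\mu V\phi,\qquad \phi\in E.
\end{equation}
Its eigenvalues are the reciprocals of those of the compact, positive, self-adjoint operator $K\phi=(-\Delta)^{-1}(V\phi)$ on $E$. Its eigenfunctions lie in $C^2(\overline B_1)$, because $V$ is H\"older continuous. The Morse index of $u$ in $E$ is the number $m(\al)$ of eigenvalues $\mu<1$, counted with multiplicity.

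For each integer $\ell\geqslant0$ there is, up to a factor, exactly one $O(N-1)$-invariant spherical harmonic $Y_\ell$ of degree $\ell$ \cite[Ch.~IV, \S2]{SW}. Thus $E$ is the orthogonal sum of the $K$-invariant subspaces $E_\ell$ consisting of its elements of the form $f(r)Y_\ell(x/r)$. For real $s\geqslant0$ set
\[
\sigma_s=s(s+N-2),\qquad L_sf=-f''-\frac{N-1}{r}f'+\frac{\sigma_s}{r^2}f .
\]
The radial factor $f\in C^2[0,1]$ of an eigenfunction in $E_\ell$ satisfies
\begin{equation}\label{mode}
L_\ell f=\mu Vf\quad\text{in }(0,1),\qquad f(1)=0 .
\end{equation}
Since $f\not\equiv0$, uniqueness for the Cauchy problem shows that its zeros in $(0,1]$ are simple.

We now introduce the comparison functions. With $\beta=1+\frac\al2$ and $q=\frac{p+1}2>1$, let
\[
w=-r^{-\al/2}u',\qquad \zeta=ru'+\frac{2+\al}{p-1}\,u,\qquad z_\ell=r^\ell u^q .
\]
All three belong to $C^1[0,1]\cap C^2(0,1)$; for $w$ this is seen from \eqref{int}.

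\begin{lemma}\label{lem2}
The following hold.
\begin{enumerate}
\item[(i)] $L_\beta w=Vw$ in $(0,1)$, and $w>0$ in $(0,1]$.
\item[(ii)] $L_0\zeta=V\zeta$ in $(0,1)$, $\zeta(1)<0$, and $\zeta$ has at most one zero in $(0,1)$.
\item[(iii)] If $\al\geqslant\al_\ell+\eta$, then $L_\ell z_\ell<Vz_\ell$ in $(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Positivity follows from \eqref{int}. In terms of $w$, equation \eqref{ode} reads
\[
r^{1-\beta}w'+(\beta+N-2)\,r^{-\beta}w=u^p .
\]
Differentiating and multiplying by $-r^{\beta-1}$ gives $L_\beta w=Vw$.

(ii) For every $\la>0$ the function $\la^{\frac{2+\al}{p-1}}u(\la r)$ solves the differential equation in \eqref{ode}. Differentiating at $\la=1$ gives $L_0\zeta=V\zeta$. Moreover $\zeta(1)=u'(1)<0$, and $\zeta/u$ is strictly decreasing by Lemma \ref{lem1}.

(iii) For any function $y$ we have $L_\ell(r^\ell y)=-r^\ell\big(y''+\frac{N-1+2\ell}{r}y'\big)$. Taking $y=u^q$, and using \eqref{ode} and $p-q=q-1$, we find
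\begin{align*}
Vz_\ell-L_\ell z_\ell
&=r^\ell u^{q-2}\Big[q(q-1)u'^2+(q-1)r^\al u^{p+1}+2\ell q\,\frac{uu'}{r}\Big]\\
&=q(q-1)\,r^{\ell-N}u^{q-2}\Big[P+\Big(N-2-\frac{4\ell}{p-1}\Big)r^{N-1}u|u'|\Big].
\end{align*}
Since $(N-2)(p-1)=4+2\al-2\eta$, the hypothesis says exactly that $N-2\geqslant\frac{4\ell}{p-1}$. The last bracket is therefore positive by Lemma \ref{lem1}.
\end{proof}

The next lemma is Sturm's comparison theorem, in a form that allows the singular endpoint $r=0$.

\begin{lemma}\label{lem3}
Let $f$ be the radial factor of an eigenfunction in $E_\ell$ with eigenvalue $\mu\leqslant1$. Let $0\leqslant s\leqslant\ell$, and let $g\in C^1[0,1]\cap C^2(0,1)$ satisfy $L_sg=Vg$ and $g(1)\neq0$. Then $g$ has a zero in every component $(a,b)$ of $\{r\in(0,1):f(r)\neq0\}$.
\end{lemma}

\begin{proof}
If not, we may assume that $f,g>0$ in $(a,b)$. By \eqref{mode}, the function $W=r^{N-1}(g'f-gf')$ satisfies
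\begin{equation}\label{wr}
W'=-r^{N-1}\Big[\frac{\sigma_\ell-\sigma_s}{r^2}+(1-\mu)V\Big]fg\qquad\text{in }(0,1),
\end{equation}
so $W$ is nonincreasing on $[a,b]$. Now $f(b)=0\geqslant f'(b)$, and either $a=0$ or $f(a)=0\leqslant f'(a)$. Thus $W(a)\leqslant0\leqslant W(b)$, and $W$ vanishes on $[a,b]$. This forces $s=\ell$ and $\mu=1$ in \eqref{wr}, so $W$ vanishes on all of $[0,1]$. But $W(1)=-g(1)f'(1)\neq0$.
\end{proof}

\begin{proposition}\label{prop2}
Let $\ell\geqslant0$ be an integer, and count eigenvalues with multiplicity.
\begin{enumerate}
\item[(i)] If $\al\leqslant\al_\ell$, then \eqref{eig} has no eigenvalue $\mu\leqslant1$ in $E_\ell$.
\item[(ii)] If $\al\geqslant\al_\ell+\eta$, then \eqref{eig} has exactly one eigenvalue $\mu\leqslant1$ in $E_\ell$, and it is smaller than $1$.
\end{enumerate}
Consequently, if $j\geqslant1$ is an integer and $\al_j+\eta\leqslant\al\leqslant\al_{j+1}$, then $1$ is not an eigenvalue of \eqref{eig} and $m(\al)=j+1$.
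\end{proposition}

\begin{proof}
(i) The hypothesis means that $\beta\leqslant\ell$. If there were such an eigenvalue, Lemma \ref{lem3} with $g=w$ and $s=\beta$ would give a zero of $w$ in $(0,1)$, contrary to Lemma \ref{lem2}(i).

(ii) Let $f$ correspond to an eigenvalue $\mu\leqslant1$ in $E_\ell$. Then $f$ has no zero in $(0,1)$. Indeed, such a zero would be simple, and Lemma \ref{lem3} with $g=\zeta$ and $s=0$ would give a zero of $\zeta$ on each side of it, contrary to Lemma \ref{lem2}(ii). Two functions $f,\tilde f$ without zeros cannot satisfy the orthogonality relation $\int_0^1Vf\tilde f\,r^{N-1}dr=0$. So there is at most one eigenvalue $\mu\leqslant1$.

On the other hand, $\phi=z_\ell Y_\ell$ is $u^q$ times a harmonic polynomial, and belongs to $E_\ell$. Normalize $Y_\ell$ in $L^2(\mathbb S^{N-1})$ and integrate by parts. The boundary term $r^{N-1}z_\ell z_\ell'$ vanishes at $0$ and at $1$, so Lemma \ref{lem2}(iii) yields
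\[
\int_{B_1}\big(|\nabla\phi|^2-V\phi^2\big)\,dx=\int_0^1(L_\ell z_\ell-Vz_\ell)\,z_\ell\,r^{N-1}dr<0 .
\]
By the Rayleigh principle, the least eigenvalue in $E_\ell$ is smaller than $1$.

For the last assertion, apply (ii) to $\ell=0,\dots,j$ and (i) to $\ell\geqslant j+1$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We use four textbook facts. The first two concern the Leray--Schauder degree in a Banach space $X$ \cite[Chs.~3 and 4]{AM}, and the other two are from general topology \cite[Ch.~V]{Nad}. A continuum is a compact connected metric space.

\begin{enumerate}
\item[(A)] Let $v$ be a fixed point of a compact $C^1$ map $T$, and suppose that $1$ is not an eigenvalue of $T'(v)$. Then $v$ is an isolated zero of $\mathrm{Id}-T$ of index $(-1)^m$, where $m$ is the total algebraic multiplicity of the eigenvalues of $T'(v)$ in $(1,\infty)$.
\item[(B)] Let $J$ be a compact interval and $\mathcal O$ a bounded open subset of $J\times X$. Suppose that $(\al,v)\mapsto v-F(\al,v)$ is a compact map on $\overline{\mathcal O}$, and that $F\neq0$ on the boundary of $\mathcal O$ in $J\times X$. Then the degree of $F(\al,\cdot)$ on the slice $\{v:(\al,v)\in\mathcal O\}$ does not depend on $\al\in J$.
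\item[(C)] Let $A,S$ be closed subsets of a compact metric space $Z$. Either some continuum in $Z$ meets both, or $Z$ is the disjoint union of compact sets $Z_A\supset A$ and $Z_S\supset S$.
\item[(D)] If $A$ is a nonempty, closed, proper subset of a continuum $\mathcal K$, then the closure of every component of $\mathcal K\setminus A$ meets $A$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t1}]
\textbf{Step 1. A fixed point equation.} Let $X$ be the space of $O(N-1)$-invariant functions in $C^{1,\gamma}_0(\overline B_1)$, and define
\[
T(\al,v)=(-\Delta)^{-1}\big(|x|^\al v_+^{\,p_\al-\ve}\big),\qquad (\al,v)\in(0,\infty)\times X,
\]
where $v_+=\max\{v,0\}$. The exponent exceeds $1$, and $(-\Delta)^{-1}$ is compact from $C(\overline B_1)$ to $C^{1,\gamma}_0(\overline B_1)$. Hence $T$ and $D_vT$ are continuous, and $T$ is compact on bounded sets when $\al$ ranges over a compact interval. By Schauder theory and the strong maximum principle, the nonzero fixed points of $T(\al,\cdot)$ are exactly the solutions of \eqref{eq1} in $X$.

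We have $D_vT(\al,u_{\ve,\al})=K$. Since $K$ is self-adjoint on $E\supset X$ and its eigenfunctions lie in $X$, its eigenvalues in $X$ and in $E$ are the same, with the same algebraic multiplicities.

Proposition \ref{prop2}(ii) with $\ell=0$ applies for every $\al>0$, so $\mathrm{Id}-K$ is invertible on the radial functions in $X$. The implicit function theorem in that subspace and the uniqueness in Proposition \ref{prop1} show that $\al\mapsto u_{\ve,\al}\in X$ is continuous.

\medskip
\noindent\textbf{Step 2. The index changes.} Let $J=[\al_k,\al_k+\eta]$ and
\[
F(\al,v)=u_{\ve,\al}+v-T(\al,u_{\ve,\al}+v),\qquad(\al,v)\in J\times X,
\]
so that $F(\al,0)=0$. Apply Proposition \ref{prop2} with $j=k-1$ at $\al=\al_k$, and with $j=k$ at $\al=\al_k+\eta$. At both endpoints $D_vF(\al,0)=\mathrm{Id}-K$ is invertible, and
\[
m(\al_k)=k,\qquad m(\al_k+\eta)=k+1 .
\]
By (A), the zero $v=0$ has opposite indices at the two endpoints. Choose $0<\delta<\min_{\al\in J}\|u_{\ve,\al}\|_X$ so small that, at both endpoints, $F(\al,\cdot)$ has no other zero with $\|v\|_X\leqslant\delta$.

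\medskip
\noindent\textbf{Step 3. The continuum.} Consider the compact sets
\[
Z=\{(\al,v)\in J\times X:\ F(\al,v)=0,\ \|v\|_X\leqslant\delta\},
\]
\[
A=J\times\{0\},\qquad S=\{(\al,v)\in Z:\ \|v\|_X=\delta\}.
\]
Suppose that $Z$ splits into $Z_A$ and $Z_S$ as in (C). Take a neighborhood $\mathcal O$ of $Z_A$ in $J\times X$, open and so small that $\overline{\mathcal O}$ misses $Z_S$ and lies in $\{\|v\|_X<\delta\}$. Then $F$ has no zero on the boundary of $\mathcal O$. By (B) and the choice of $\delta$, the indices at the two endpoints are equal, which contradicts Step 2.

Hence a continuum $\mathcal K\subset Z$ meets both $A$ and $S$. Let $\mathcal C_0$ be a component of $\mathcal K\setminus A$. By (D), its closure contains a point $(\al_k^\ve,0)\in A$. The value $\al_k^\ve$ is not an endpoint of $J$, because there $D_vF(\al,0)$ is invertible and the implicit function theorem leaves no nearby zeros with $v\neq0$. Thus $\al_k<\al_k^\ve<\al_k+\eta$.

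Finally, set
\[
\mathcal C=\{(\al,u_{\ve,\al}+v):(\al,v)\in\mathcal C_0\}.
\]
This set is connected, and its closure is compact and contains $(\al_k^\ve,u_{\ve,\al_k^\ve})$. For $(\al,v)\in\mathcal C_0$, the function $u_{\ve,\al}+v$ is a fixed point of $T(\al,\cdot)$, and it is nonzero by the choice of $\delta$. It therefore solves \eqref{eq1}. Since $v\neq0$, it is nonradial by Proposition \ref{prop1}.
\end{proof}

\end{document}
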